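# Sharp Stability Thresholds for Multiple Hot-Spots in a One-Dimensional Reaction-Diffusion Model of Urban Crime

Claude

*Autonomous unpublished manuscript*

## Abstract

The linear stability of symmetric $K$-hot-spot steady states is determined rigorously for the one-dimensional crime model of Short et al. The criminal diffusivity $D$ ranges from a large constant up to order $\varepsilon^{-2}$, and all eigenvalues are taken into account. The small eigenvalues are calculated explicitly, which proves the threshold on $D$ conjectured by Kolokolnikov, Ward and Wei. A Hopf threshold $\tau_H$ for the reaction time is then obtained for every $K$ and every such $D$. It is not monotone in $D$: it grows like $\varepsilon^{-5/3}D^{2/3}$, has a maximum of order $\varepsilon^{-7/3}$ when $D$ is of order $\varepsilon^{-1}$, and then falls to the known shadow-limit value of order $\varepsilon^{-2}$. When $D$ is of order $\varepsilon^{-3/2}$, the first oscillatory instability can be asynchronous. The underlying nonlocal eigenvalue problem is analyzed without numerical computation.

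## 1 Introduction

Short et al. [8] derived a continuum model of residential burglary from an agent-based description. On an interval it reads
$$A_t=\varepsilon^2A_{xx}-A+PA+\alpha,\qquad \tau P_t=D\Big(P_x-\frac{2P}{A}A_x\Big)_x-PA+\gamma-\alpha,\qquad 0<x<S,\tag{1.1}$$
with $A_x=P_x=0$ at both ends. Here $A$ is the attractiveness to burglary, $P$ is the density of criminals, and $\gamma>\alpha>0$. For small $\varepsilon$, the field $A$ can concentrate in narrow peaks, called hot-spots.

Kolokolnikov, Ward and Wei [6] studied $K$ equally spaced hot-spots by formal asymptotics when $D$ is of order $\varepsilon^{-2}$. They obtained a competition threshold from a nonlocal eigenvalue problem (NLEP). They did not calculate the small eigenvalues, but conjectured that these lose stability earlier, where asymmetric patterns bifurcate. They excluded Hopf bifurcations for $\tau=O(\varepsilon^{-1})$ with the help of a numerical computation, and posed a computer-free argument as an open problem. They located a Hopf bifurcation only for one hot-spot in the shadow limit $D\to\infty$.

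Berestycki, Wei and Winter [1] proved that these patterns exist for $D$ of order $\varepsilon^{-2}$, and left stability open. Mei and Wei [7] proved the stability of one hot-spot under even perturbations when $D\gg\varepsilon^{-2}$ and $\varepsilon\tau$ is a small or a large constant. Tse and Ward [9] treated $D=O(1)$ formally, including the slow drift of hot-spots and the nucleation of new ones. Asynchronous oscillations were found in three-component extensions with police [2, 10]. For models without drift, small eigenvalues were analyzed in [4, 5] and periodic pulse patterns in [3, 11]. To our knowledge, no stability proof for $K\ge2$ in (1.1) is available, nor a Hopf threshold away from the shadow limit.

To state our main result, set
$$\mu=\gamma-\alpha,\quad l=\frac S{2K},\quad D_S=\frac{\mu^3l^4}{\pi^2\alpha^2\varepsilon^2},\quad d=\frac D{D_S},\quad d_*=d+\frac\varepsilon l,\quad \chi=\frac{24-\pi^2}{36}.$$
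Let $c_j=\cos\frac{\pi j}{2K}$, $s_j=\sin\frac{\pi j}{2K}$, and
$$Q_+(z)=z\tanh z,\quad Q_-(z)=z\coth z,\quad Q_j=c_j^2Q_++s_j^2Q_-,\quad I_j(r)=\operatorname{Im}Q_j(\sqrt{ir}).$$
For $0\le j\le K-1$, define $r_j>0$, $\tau_j$ and $\tau_H$ by
$$r_jI_j(r_j)=\Theta\equiv\frac{\chi\mu l^3}{\varepsilon Dd_*},\qquad \tau_j=\frac{\varepsilon D^2r_j^2}{\mu l^5},\qquad \tau_H=\min_j\tau_j .\tag{1.2}$$
The root $r_j$ is unique (see §4.1). We call a steady state *stable* if every eigenvalue of its linearization has negative real part, and *unstable* if some eigenvalue has positive real part.

**Principal Result 1.1.** *Fix $\alpha,\gamma,S,K$ and any $M>2$. There are $\varepsilon_0,D_0>0$ such that, for $\varepsilon<\varepsilon_0$ and $D_0\le D\le MD_S$, system (1.1) has a symmetric $K$-hot-spot steady state with the following properties.*

*(a) It is stable if $0<\tau\le(1-M^{-1})\tau_H$ and either $K=1$ or $D\le(1-M^{-1})D_S$.*

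*(b) If $K\ge2$ and $D\ge(1+M^{-1})D_S$, it is unstable for every $\tau>0$.*

*(c) It is unstable if $\tau\ge(1+M^{-1})\tau_H$, provided that $D\ge\varepsilon^{-3/2}$ or $\tau\le\varepsilon^{-5/2}$.*

The inequality $D<D_S$ is the condition $K<K_{c-}$ conjectured in [6]. For $\varepsilon^{-3/2}\le D\le MD_S$, which contains the regime of that paper, the result gives the entire stability diagram up to arbitrarily small relative margins.

The limits of (1.2) are
$$\tau_H\sim(2\chi^2)^{2/3}(\mu l)^{1/3}\,\varepsilon^{-5/3}D^{2/3}\Big(1+\frac{\pi^2\alpha^2\varepsilon D}{(\mu l)^3}\Big)^{-4/3}\qquad(D\ll\varepsilon^{-3/2}),\tag{1.3}$$
$$\tau_H\sim\frac{\chi\mu^3l^2}{\pi^2\alpha^2\varepsilon^2}\qquad(D\gg\varepsilon^{-3/2}).\tag{1.4}$$
For $l=1$, (1.4) is the shadow-limit value of [6]. Expression (1.3) is largest at $D=(\mu l)^3/(\pi^2\alpha^2\varepsilon)$, where it equals $\big(\chi^2/(2\pi^2\alpha^2)\big)^{2/3}(\mu l/\varepsilon)^{7/3}$. Thus $\tau_H$ always lies far below the bound $\varepsilon^{-5/2}$ in (c).

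In §2 we construct the steady state. In §3 we reduce the linearized problem to scalar equations with controlled errors. In §4 we analyze the NLEP and the small eigenvalues. In §5 we study the Hopf bifurcation and complete the proof. Consequences and open problems are discussed in §6.

## 2 Steady-State Hot-Spot Solutions

We argue along sequences with $\varepsilon\to0$, $D\to\infty$ and $D\le MD_S$, passing to subsequences freely. This suffices, since a failure of Principal Result 1.1 would give such a sequence of counterexamples. Put
$$L=l/\varepsilon,\quad \Lambda=\log(1/\varepsilon),\quad Y=10\Lambda,\quad \eta=\varepsilon/D,\quad \nu=\varepsilon^2+\eta,\quad \vartheta=\varepsilon+1/D,\quad \rho(y)=e^{-y}+\varepsilon .$$
Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on the fixed parameters. We write $\widetilde O(X)$ for a quantity bounded by $C\Lambda^CX$. Note that
$$\varepsilon^3\lesssim\eta\le\varepsilon,\qquad \nu L=l\vartheta,\qquad \vartheta\nu\lesssim\eta,\qquad d_*\asymp\nu/(\eta L),\qquad \vartheta d_*\lesssim\varepsilon.$$

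Let $w=\sqrt2\operatorname{sech}y$ and $L_0=\partial_y^2-1+3w^2$. As in [6], we use
$$L_0w=2w^3,\qquad L_0w^2=3w^2,\qquad L_0(w+yw')=2w,$$
together with $\int_{\mathbb R}w^2=4$, $\int_{\mathbb R}w=\int_{\mathbb R}w^3=\sqrt2\pi$ and $\int_{\mathbb R}w^5=\frac32\sqrt2\pi$.

With $k=\sqrt{1+\lambda}$, the decaying solution of $L_0E=\lambda E$ is the classical Pöschl–Teller function
$$E=e^{-ky}(\lambda+3k\tanh y+3\tanh^2y),\qquad E(0)=\lambda,\quad E'(0)=k(3-\lambda).$$
Hence the spectrum of $L_0$ on even functions is $\{3\}\cup(-\infty,-1]$.

**Lemma 2.1.** *Let $|\lambda|\lesssim1$, $\operatorname{Re}\lambda\ge-1/\Lambda$ and $|\lambda-3|\ge c_0>0$. The Green's function of $L_0-\lambda$ on $[0,Y]$, with $\phi'(0)=(\phi'+k\phi)(Y)=0$, is $O(e^{-|y-y'|})$, and so is its $y$-derivative. The same holds for $|\lambda-3|\le1$ with $\phi(0)=0$ in place of $\phi'(0)=0$. It also holds for $L_0$ on $[0,L]$ with Neumann conditions.*

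*Proof.* The solution satisfying the left condition is $O(e^{y\operatorname{Re}k})$. The solution satisfying the right condition can be normalized to be $O(e^{-y\operatorname{Re}k})$ and to tend to $E$ locally. Their Wronskian is then $\pm E'(0)+o(1)$ or $\pm E(0)+o(1)$, which is bounded away from zero. Finally, $\operatorname{Re}k\ge1-1/\Lambda$. ∎

Let $y$ be the distance from a hot-spot divided by $\varepsilon$. Following [6], we work with a multiple of $P/A^2$. Set $A=hu/\varepsilon$, $P=vu^2$ and $\delta=\varepsilon\alpha/h$, where the constant $h$ is fixed by $v(0)=1$. The steady problem on $[0,L]$ is
$$u''-u+vu^3+\delta=0,\qquad u^2v'=\eta J,\qquad J'=hvu^3-\varepsilon\mu,\tag{2.1}$$
with $u'=J=0$ at both ends. Even reflection gives $K$ hot-spots, at $x=l,3l,\dots,S-l$.

**Principal Result 2.2.** *Problem (2.1) has a positive solution with $h=\sqrt2\mu l/\pi+O(\vartheta)$, $J=O(1)$, $P=u^2+O(\eta y)$ and*
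$$u=u_0+\xi,\qquad u_0=w+\delta(1-w^2),\qquad |\xi|+|\xi'|\lesssim\nu(\Lambda^2+y)\rho .$$

*Proof.* Let $h_0=\sqrt2\mu l/\pi$. Consider triples $(h,\xi,J)\in\mathbb R\times C[0,L]^2$ with
$$|h-h_0|\le h_0/2,\qquad |\xi|\le C_1\nu(\Lambda^2+y)\rho,\qquad |J|\le2\mu l .$$
Put $u=u_0+\xi$, $v=1+\eta\int_0^yJu^{-2}$ and $P=vu^2$. Then $u\asymp\rho$. Since $\rho$ decreases, $P-u^2=O(\eta y)$. Hence $\int_0^yPu=\int_0^yw^3+O(\vartheta)$.

Define $\hat h=\mu l/\int_0^LPu$ and $\hat J=\hat h\int_0^yPu-\varepsilon\mu y$. Let $\hat\xi$ solve
$$L_0\hat\xi=-(u_0''-u_0+u_0^3+\delta)-(u^3-u_0^3-3w^2\xi)-(P-u^2)u,$$
with $(u_0+\hat\xi)'=0$ at both ends. Because $L_0(1-w^2)=-1$, the first term is $O(\varepsilon^2\rho)$. The second is $O(C_1^2\varepsilon\Lambda^4\nu\rho)$, and the third is $O(\eta y\rho)$. Lemma 2.1 gives
$$|\hat\xi|+|\hat\xi'|\lesssim\nu\big[(1+y)^2e^{-y}+\varepsilon(1+y)\big]\lesssim\nu(\Lambda^2+y)\rho,$$
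with a constant independent of $C_1$.

For large $C_1$, we therefore have a continuous compact self-map of a closed convex set. Schauder's theorem gives a solution of (2.1), and $v>0$ by the maximum principle. ∎

All that follows applies to any steady state satisfying these bounds. With $J_*=h\pi/\sqrt2=\mu l+O(\vartheta)$, they imply
$$P-w^2=\widetilde O(\varepsilon\rho+\eta),\qquad J=J_*+O(e^{-3y})+\widetilde O(\varepsilon)\qquad\text{on }[0,Y],\tag{2.2}$$
$$u=\delta(1+O(\vartheta)),\qquad P=O(\vartheta)\qquad\text{on }[Y,L].\tag{2.3}$$

## 3 Reduction of the Linearized Problem

Perturb $(u,v,J)$ by $e^{\lambda t}(\phi,\psi,F)$, and write $a=\phi/u$, $p=u^2\psi$ and $\sigma=\varepsilon\tau\lambda$. Then
$$\phi''-(1+\lambda)\phi+3P\phi+up=0,\tag{3.1a}$$
$$u^2\psi'=\eta(F-2Ja),\tag{3.1b}$$
$$F'=h(3P\phi+up)+\sigma(p+2Pa).\tag{3.1c}$$

**Lemma 3.1.** *Every eigenvalue with $\operatorname{Re}\lambda\ge0$ satisfies $|\lambda|\lesssim1$, uniformly in $\tau>0$.*

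*Proof.* Multiply (3.1c) by $\bar\psi$, integrate over the whole domain, and use (3.1b):
$$\int\eta^{-1}u^2|\psi'|^2+\int(hu+\sigma)u^2|\psi|^2=-\int2Ja\bar\psi'-\int P(3hu+2\sigma)a\bar\psi .$$
Put $W=(u+|\sigma|)u^{-4}$. Since $\operatorname{Re}\sigma\ge0$ and $\eta\lesssim u$, Young's inequality gives $\int W|up|^2\lesssim\int W|\phi|^2$. In particular $\phi\not\equiv0$.

Also $|W'|\lesssim W$, because $|u'|\lesssim u$. Testing (3.1a) with $W\bar\phi$ gives
$$|\lambda|\int W|\phi|^2+\int W|\phi'|^2\lesssim\int W\big(|\phi||\phi'|+|\phi|^2\big),$$
and the bound follows. ∎

We next use a Floquet decomposition, as in [6, 11]. Extend an eigenfunction evenly and $2S$-periodically, and decompose it under translation by $2l$. Up to reflection, some nonzero component has multiplier $e^{i\pi j/K}$ with $0\le j\le K$. We call it *mode $j$*. Conversely, for $0<j<K$, such a solution plus its mirror image is a Neumann eigenfunction.

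Let $U^+$ denote a solution of (3.1) on $[0,L]$ with $\phi'(L)=F(L)=0$, and $U^-$ one with $\phi(L)=\psi(L)=0$. These extend evenly and oddly across $L$. For $U^++iU^-$, the Floquet conditions become
$$s_j(\phi^+,\psi^+)+c_j(\phi^-,\psi^-)=0,\qquad c_j(\phi^{+\prime},F^+)-s_j(\phi^{-\prime},F^-)=0\qquad\text{at }y=0.\tag{3.2}$$
For $j=0$ and $j=K$ the component remains even about $x=0$, so that $U^-=0$.

Define
$$T=\frac{\varepsilon\tau}{J_*},\quad z=L\sqrt{\eta\sigma}=l\sqrt{\frac{\tau\lambda}D},\quad R=\frac L{\max(1,|z|)},\quad \kappa=\varepsilon+\eta|\sigma|,\quad B=d_*\min(|z|,|z|^2).$$
Call $\lambda$ *admissible* if:

- $|\lambda|\lesssim1$, $\operatorname{Re}\lambda\ge-1/\Lambda$ and $\nu|\sigma|\le\varepsilon^{1/5}$;
- $|z|\le1$ or $|\arg z|\le\pi/3$;
- $|\lambda|\ge\varepsilon$ or $\varepsilon\eta|\sigma|\le\Lambda\nu$.

For admissible $\lambda$,
$$R^{-2}\asymp\varepsilon^2+\eta|\sigma|\lesssim\varepsilon^{1/5},\qquad \kappa\lesssim R^{-1},\qquad \nu|\sigma|\asymp B/R,\qquad \widetilde O(\kappa)=\widetilde O(\varepsilon)+o(B).\tag{3.3}$$
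In the rest of §3, $\lambda$ is admissible and $|\lambda-3|\ge c_0$. We use the notation
$$\Psi=\delta^2\psi,\qquad \Gamma=(\phi'+k\phi)(Y)/\delta,\qquad m=w''(0)\phi(0),\qquad \varrho=\mu\varepsilon\eta/2 .$$
We also set $G(\lambda)=\int_{\mathbb R}w(L_0-\lambda)^{-1}w$. The identity $L_0(w+yw')=2w$ gives $G(0)=1$ and $G'(0)=\frac14\int_{\mathbb R}(w+yw')^2=1-\chi$.

### 3.1 The Inner Region

Let $\|\cdot\|$ be the supremum norm on $[0,Y]$. Lemma 2.1, (2.2) and integration of (3.1b,c) give
$$\begin{aligned}\|a\|&=\widetilde O\big(|\phi'(0)|+|\Gamma|+\|p\|\big),\\ \|p-u^2\psi(0)\|&=\widetilde O\big(\eta\|F\|+\eta\|a\|\big),\\ \|F-F(Y)\|&=\widetilde O\big((1+|\sigma|)(\|a\|+\|p\|)\big).\end{aligned}\tag{3.4}$$
A source $f$ in (3.1a) adds $\|f/\rho\|$ to the first bound, and a source $f$ in (3.1c) adds $\|f\|$ to the third.

Since $\eta(1+|\sigma|)\lesssim\varepsilon^{1/5}$, these inequalities close. Thus the data $(\psi(0),\phi'(0),F(Y),\Gamma)$ determine a unique solution on $[0,Y]$. Let $U_1,\dots,U_4$ have the data
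$$(1,0,0,0),\qquad(0,u''(0),0,0),\qquad(0,0,1,0),\qquad(0,0,0,1).$$
Let $F_i,m_i,\Psi_i,a_i$ be their values of $F(0),m,\Psi(Y),a(Y)$.

**Lemma 3.2.** *We have $a_1,a_2=\widetilde O(\nu)$, $\ a_3,\Psi_3,\Psi_4=\widetilde O(\eta)$, $\ a_4=O(1)$, and*
$$\begin{aligned}
F_1&=\tfrac12J_*\Big[T\lambda^2G+1+\frac{3\lambda}{3-\lambda}\Big]+\widetilde O(\varepsilon+\nu|\sigma|+\kappa|\sigma\lambda|),\\
m_2&=\frac{2\lambda}{k(3-\lambda)}+\varrho+o(\varrho)+\widetilde O(\varepsilon|\lambda|+\eta|\sigma|),\\
\Psi_1&=\delta^2+\tfrac12\eta J_*+\widetilde O(\eta|\lambda|+\nu/R),\qquad \Psi_2=\eta J_*\big[1+\widetilde O(|\lambda|+\varepsilon^{1/5})\big],\\
F_3&=1+\widetilde O(\kappa),\qquad m_3=\eta\big[\tfrac12+o(1)+\widetilde O(|\lambda|)\big],\qquad F_4,\ m_4/\eta=\widetilde O(\varepsilon^{1/5}).
\end{aligned}$$

*Proof.* *Step 1: $U_3$.* By (3.4), $a,p=\widetilde O(\eta)$ and $F=1+\widetilde O(\kappa)$. So $\psi=\eta(1+o(1))\int_0^yu^{-2}$. Multiply (3.1a) by $w'$ and integrate over $[0,Y]$, using $L_0w'=0$:
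$$m_3=-\int_0^Yu^3\psi w'+\widetilde O\big(\eta(|\lambda|+\varepsilon)\big).$$
By dominated convergence, the first term divided by $\eta$ tends to
$$-\int_0^\infty w^3w'\int_0^yw^{-2}=\frac14\int_0^\infty w^2=\frac12 .$$

*Step 2: $U_4$.* The inequalities (3.4) remain true with the weight $e^{(Y-y)/2}$ in the norms, if $F(0)$ replaces $F(Y)$. Let $\hat U$ be the solution with $\psi(0)=\phi'(0)=F(0)=0$ and $\Gamma=1$. It has $a=\widetilde O(e^{-(Y-y)/2})$. Hence $\phi(0)=\widetilde O(\varepsilon^5)$ and $Pa=\widetilde O(\nu)$.

Equations (3.1b,c) then give $p=\widetilde O(\eta)$ and $F=\widetilde O(\nu(1+|\sigma|))=\widetilde O(\varepsilon^{1/5})$. Lemma 2.1 gives $a(Y)=O(1)$. The claims follow from $U_4=\hat U-\hat F(Y)U_3$.

*Step 3: $U_1$.* By (3.4), $a=\widetilde O(1)$ and $N\equiv\|p-u^2\|=\widetilde O(\kappa)$. Therefore $\phi=\Phi+\widetilde O(\kappa)\rho$, where $\Phi$ is the even function
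$$\Phi=-(L_0-\lambda)^{-1}w^3=-\tfrac12w-\tfrac\lambda2(L_0-\lambda)^{-1}w .$$
Since $L_0w^2=3w^2$, we have $\int w^2\Phi=-\int w^5/(3-\lambda)$. Thus
$$-h\int_0^Y(3P\phi+up)=\tfrac12J_*\Big(1+\frac{3\lambda}{3-\lambda}\Big)+\widetilde O(\kappa).$$

The term in (3.1c) multiplied by $\sigma$ requires more precision. Put $\tilde\phi=\phi+w/2$. Because $2u^3-3u^2w+w^3=(u-w)^2(2u+w)=\widetilde O(\varepsilon^2)\rho$,
$$(L_0-\lambda)\tilde\phi+3(P-w^2)\tilde\phi=-\tfrac\lambda2w-u(p-u^2)+\widetilde O(\nu)\rho .$$
Hence $\tilde\phi=-\frac\lambda2(L_0-\lambda)^{-1}w+\widetilde O(\varepsilon|\lambda|+\nu+N)\rho$. Moreover,
$$p+2Pa=(p-u^2)+2P\tilde\phi/u+\delta(w-w^3)+\widetilde O(\nu).$$
It follows that $\|F\|=\widetilde O\big(1+|\sigma|(|\lambda|+\varepsilon+N)\big)$, and then $N=\widetilde O\big(\eta+\eta|\sigma|(|\lambda|+\varepsilon)\big)$. Since $\int(w-w^3)=0$,
$$\int_0^Y(p+2Pa)=-\tfrac12\lambda G+\widetilde O(\nu+\kappa|\lambda|+\varepsilon\eta|\sigma|).$$
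Integrating (3.1c) now gives $F_1$. The last admissibility condition absorbs the error $\varepsilon\eta|\sigma|^2$.

*Step 4: $U_2$.* The triple $(u',v',J')$ solves (3.1) with $\lambda=\sigma=0$. It has $J'(Y)=-\varepsilon\mu(1+o(1))$, and its value of $\Gamma$ is $\Gamma_0=\widetilde O(\nu)$. Write
$$U_2=(u',v',J')-J'(Y)U_3-\Gamma_0U_4+\tilde U .$$
Then $\tilde U$ has zero data, with sources $\lambda u'$ and $\sigma P'$ on the right of (3.1a) and (3.1c). By (3.4), $\tilde a=\widetilde O(|\lambda|+\eta|\sigma|)$ and $\tilde p=\widetilde O(\varepsilon|\lambda|+\eta|\sigma|)$. Lemma 2.1 gives
$$\tilde\phi=w''(0)E/E'(0)-w'+\widetilde O(\varepsilon|\lambda|+\eta|\sigma|)\rho .$$
Evaluating at $y=0$, with $w''(0)^2=2$ and Steps 1 and 2, gives $m_2$.

*Step 5: values at $Y$ for $U_1$ and $U_2$.* Let $N'=\|p/(\rho^2+\eta)\|$. Integrating (3.1c) from $Y$ gives
$$F=\widetilde O\big((1+|\sigma|)(1+N')\big)(\rho^2+\eta).$$
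Then (3.1b) gives $N'=\widetilde O\big(1+\eta(1+|\sigma|)(1+N')\big)$, so $N'=\widetilde O(1)$. Consequently $(L_0-\lambda)\phi=\widetilde O(e^{-2y}+\nu)\rho$, and Lemma 2.1 gives $a(Y)=\widetilde O(\nu)$.

By Steps 3 and 4, $\phi=b_iu'+O(e^{-3y})+\widetilde O(|\lambda|+\kappa)\rho$, with $b_1=\frac12$ and $b_2=1$. Also $-2\delta^2\int_0^Yu'u^{-3}=1+\widetilde O(\nu)$. Integrating (3.1b) and using (2.2), we find
$$\Psi_i=\delta^2\psi(0)+b_i\eta J_*+\widetilde O\big(\eta(|\lambda|+\kappa)+\eta\nu(1+|\sigma|)\big).$$
This gives both formulas. ∎

### 3.2 The Outer Region

**Lemma 3.3.** *On $[Y,L]$ there is a unique solution $U^\pm$ with given $\Psi(Y)$ and $a(Y)$. With $X=\eta RF(Y)$, it satisfies*
$$X=-\frac RLQ_\pm(z)\Psi(Y)+O\Big(\big(\vartheta+\tfrac YR\big)|\Psi(Y)|+\tfrac\vartheta R|a(Y)|\Big),\qquad |\Gamma|\lesssim|\Psi(Y)|+\vartheta|a(Y)| .$$

*Proof.* Norms are now taken on $[Y,L]$. By (2.3), $(\phi''-k^2\phi)/\delta=O(\vartheta|a|+|\Psi|)$. The Green's function of $\partial_y^2-k^2$ gives
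$$|a(y)|\lesssim|a(Y)|e^{-(y-Y)/2}+\|\Psi\|,\qquad |\Gamma|\lesssim\vartheta|a(Y)|+\|\Psi\| .$$
The other two equations are $\Psi'=\eta F+e_1$ and $F'=\sigma\Psi+e_2$, where
$$|e_1|\lesssim\vartheta\eta|F|+\eta|a|,\qquad |e_2|\lesssim(\vartheta|\sigma|+\varepsilon)(|\Psi|+|a|).$$

Consider the constant-coefficient part, with unknowns $(\Psi,\eta RF)$. By the condition on $z$, its Green's matrix is $O(e^{-c|y-y'|/R})$. The sources therefore change these unknowns by at most a constant times
$$\sup_{|I|\le R}\int_I\big(|e_1|+\eta R|e_2|\big)\lesssim\vartheta\big(\|\Psi\|+\eta R\|F\|+|a(Y)|/R\big),$$
where $I$ ranges over subintervals. Here we used $\eta R\lesssim\vartheta$, $\eta|\sigma|R^2\le1$ and $\varepsilon\eta R^2\lesssim\vartheta$.

Absorbing the small terms gives the a priori bound, hence uniqueness and existence. The explicit constant-coefficient solution gives the formula for $X$. The error $Y/R$ comes from replacing $L-Y$ by $L$. ∎

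### 3.3 Matching

For $i=1,2$, let $U_i^\pm$ be the solution on $[0,L]$ of type $\pm$ with the same $\psi(0)$ and $\phi'(0)$ as $U_i$. On $[0,Y]$ it equals $U_i+F(Y)U_3+\Gamma U_4$. By Lemma 3.2,
$$\Psi(Y)=\Psi_i+\widetilde O(|X|/R+\eta|\Gamma|),\qquad a(Y)=a_i+\widetilde O(|X|/R)+O(|\Gamma|).$$
With Lemma 3.3, this is a linear contraction for $(X,\Gamma)$. So $U_i^\pm$ exists and is unique. It is therefore analytic in $(\lambda,\sigma)$, and real for real arguments.

Using $\vartheta\nu\lesssim\eta$, we obtain $\Gamma=\widetilde O(\nu)$ and
$$X=-\frac RLQ_\pm\Psi_i+O(\vartheta|\Psi_i|)+\widetilde O\big((|\Psi_i|+\eta)/R\big).$$
Since $(2\delta^2+\eta J_*)/(\eta LJ_*)=d_*(1+O(\vartheta))$, this gives
$$F_1^\pm(Y)=-\tfrac12J_*d_*Q_\pm(z)+\big[O(\vartheta)+\widetilde O(R^{-1})\big]\frac\nu{\eta R}+\widetilde O(|\lambda|/R),\tag{3.5}$$
$$F_2^\pm(Y)=-\mu\varepsilon Q_\pm(z)+\big[o(1)+\widetilde O(|\lambda|)\big]/R .\tag{3.6}$$

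Write $m_i^\pm$ for the value of $m$ on $U_i^\pm$, and define
$$f_j=\frac2{J_*}\big[c_j^2F_1^+(0)+s_j^2F_1^-(0)\big],\qquad g_j=s_j^2m_2^++c_j^2m_2^-,$$
$$n_j=\frac2{J_*}c_j^2s_j^2\,\big[F_2^+(0)-F_2^-(0)\big]\,(m_1^+-m_1^-).$$

**Principal Result 3.4.** *An admissible $\lambda$ with $|\lambda-3|\ge c_0$ is an eigenvalue of mode $j$ if and only if $f_0=0$ (for $j=0$), $f_jg_j=n_j$ (for $0<j<K$), or $g_K=0$ (for $j=K$). Moreover,*
$$f_j=T\lambda^2G+\frac{3\lambda}{3-\lambda}+1-d_*Q_j(z)+o(|\lambda|+B)+\widetilde O(\kappa)(1+T|\lambda|^2).\tag{3.7}$$
*If also $\nu T\lesssim\varepsilon^{1/3}$, then $n_j=\widetilde O(\varrho+\varepsilon|\lambda|)$ and*
$$g_j=\frac{2\lambda}{k(3-\lambda)}+\varrho s_j^2+o(\varrho+|\lambda|),\qquad n_j=\varrho d_*c_j^2s_j^2+o(\varrho+|\lambda|).\tag{3.8}$$

*Proof.* For $0<j<K$, the conditions on $\psi$ and $\phi'$ in (3.2) say that
$$U^+=c_jX_1U_1^++s_jX_2U_2^+,\qquad U^-=-s_jX_1U_1^-+c_jX_2U_2^-$$
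for some $X_1,X_2$. The other two conditions form a linear system for $(X_1,X_2)$, whose determinant is proportional to $f_jg_j-n_j$. The cases $j=0,K$ are immediate.

Formula (3.7) follows from Lemma 3.2, (3.3) and (3.5). Indeed, the middle term in (3.5) is $o(B)$ if $|z|\ge1$, and $\widetilde O(\varepsilon)$ if $|z|\le1$.

If $\nu T\lesssim\varepsilon^{1/3}$, then $\varrho|z|^2\lesssim\eta|\sigma|\lesssim\varepsilon^{1/3}|\lambda|$. Lemma 3.2 and (3.6) give
$$m_2^\pm=\frac{2\lambda}{k(3-\lambda)}+\varrho(1-Q_\pm)+o(\varrho+|\lambda|).$$
Since $Q_+=O(|z|^2)$ and $Q_-=1+O(|z|^2)$, the formula for $g_j$ follows.

In the two differences defining $n_j$, the contributions of $U_1$ and $U_2$ cancel. By (3.5) and (3.6),
$$n_j=\varrho d_*c_j^2s_j^2(Q_--Q_+)^2+\big[o(1)+\widetilde O(|\lambda|)\big]\nu/R^2 .$$
Here $Q_--Q_+$ is bounded, and $\nu/R^2\lesssim\varrho+\varepsilon|\lambda|$. This proves both claims about $n_j$. ∎

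## 4 The NLEP and the Small Eigenvalues

### 4.1 The Size of $\tau_H$

We have the partial fraction expansions
$$Q_+=\sum_{n\ge1}\frac{2z^2}{z^2+(n-\frac12)^2\pi^2},\qquad Q_-=1+\sum_{n\ge1}\frac{2z^2}{z^2+n^2\pi^2}.$$
They show that $rI_j(r)$ has positive derivative. Also $I_j\sim(c_j^2+s_j^2/3)r$ as $r\to0$, and $I_j\sim\sqrt{r/2}$ as $r\to\infty$. The logarithmic derivative $d\log(rI_j)/d\log r$ tends to $2$ and $\frac32$ in these limits, so it is bounded below by a positive constant.

Thus $r_j$ is unique, $I_j\asymp\min(r,\sqrt r)$, and $\tau_j\asymp\tau_H$. The two limits also give (1.3) and (1.4).

For a given $\tau$, put $\omega=T^{-1/2}$ and $r=l^2\tau\omega/D$. Then
$$r=r_j\sqrt{\tau/\tau_j}\,(1+o(1)),\qquad \frac{d_*I_j(r)}\omega=\frac{\chi\,rI_j(r)}\Theta\,(1+o(1)).\tag{4.1}$$
Let $\omega_H$ be the value of $\omega$ at $\tau=\tau_H$. There $\omega_H\asymp d_*\min(r,\sqrt r)$ and $r\asymp L^2\eta/\omega_H$. Hence
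$$\omega_H\asymp\min\{(\nu/\varepsilon)^{1/2},(\nu^2/\eta)^{1/3}\},\qquad \varepsilon^{2/3}\lesssim\omega_H\lesssim\varepsilon^{1/3},\qquad \nu/\omega_H^2\lesssim\varepsilon^{1/3}.\tag{4.2}$$

Suppose that $\tau\lesssim\tau_H$. Then $\nu T\lesssim\varepsilon^{1/3}$ and $T\lesssim\varepsilon^{-4/3}$, so every bounded $\lambda$ with $\operatorname{Re}\lambda\ge0$ is admissible. Since $|z|^2=r|\lambda|/\omega$,
$$B\lesssim\omega_H(1+|\lambda|/\omega)=o(1+T|\lambda|^2).\tag{4.3}$$
With $q_j=1-d_*s_j^2$, formula (3.7) becomes
$$f_j=f^0(\lambda;q_j)+o(1+T|\lambda|^2),\qquad f^0(\lambda;q)\equiv T\lambda^2G+\frac{3\lambda}{3-\lambda}+q .\tag{4.4}$$

### 4.2 The NLEP

The equation $f^0=0$ is the characteristic equation of the NLEP with two nonlocal terms in [6, §4]. In the notation of that paper, $T=\tau_c/2$ and $q=3-2\beta_j$.

**Lemma 4.1.** *For $0\le q\le1$, $T\ge0$, $\operatorname{Re}\lambda\ge0$, $|\lambda|\lesssim1$ and $\lambda\neq3$,*
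$$|f^0|\gtrsim|\lambda|+|T\lambda^2+q|.\tag{4.5}$$
*For every $q\le1$ and $T\ge0$, the function $f^0$ has no nonzero imaginary root.*

*Proof.* Let $H=(3-\lambda)G$. The spectral measure of $L_0$ associated with $w$ is supported in $\{3\}\cup(-\infty,-1]$. Hence
$$H=3+\lambda N(\lambda),\qquad N(\lambda)=\int_1^\infty\frac{dn(x)}{x+\lambda},$$
for a positive measure $n$. Its mass is $H(\infty)-3=\int w^2-3=1$.

For $\operatorname{Re}\lambda\ge0$, the number $\lambda/(x+\lambda)$ lies in the disc with diameter $[0,1]$. So $H$ lies in the disc with diameter $[3,4]$, and $1/H$ in the disc with diameter $[\frac14,\frac13]$. Also $|N|\le1$. Now
$$\frac{f^0}{\lambda G}=T\lambda+\frac3H+\frac q{\lambda G}=T\lambda+\frac q\lambda+\frac{3-q-qN}H .$$
For $0\le q\le1$, the last term is bounded and has real part at least $\frac{3-q}4-\frac q3\ge\frac16$. Since $\operatorname{Re}(T\lambda+q/\lambda)\ge0$, there are no nonzero roots. Since $|G|\gtrsim1$ for bounded $\lambda$, we also obtain (4.5).

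For $q<0$ and $\lambda=i\xi$, we have $\operatorname{Re}(\lambda G)=-\xi\operatorname{Im}G<0$. The middle expression above then has positive real part. ∎

This gives the computer-free proof requested in [6].

**Lemma 4.2.** *Let $\tau\lesssim\tau_H$. Mode $j$ has no eigenvalue with $|\lambda-3|\le1$ if $j=K$, or if $j<K$ and $q_j\ge0$.*

*Proof.* By Lemma 2.1, the inequalities (3.4) hold on this disc with $\phi(0)$ in place of $\phi'(0)$. So do the size estimates in Steps 1, 2 and 5 of Lemma 3.2, and the matching argument. Thus there is a unique solution of each type $\pm$ with prescribed $(\psi(0),\phi(0))=(X_1,X_2)$. For $j=K$ these data vanish, so there is no eigenvalue.

For $j<K$, normalize $|X_1|+|X_2|=1$. Let $\phi^0$ be the decaying solution on the half-line of $(L_0-\lambda)\phi^0=-X_1w^3$ with $\phi^0(0)=X_2$. On $[0,Y]$, the solutions of both types satisfy
$$\phi=\phi^0+\widetilde O(R^{-1})\rho,\qquad \phi'(0)=\phi^{0\prime}(0)+o(1),\qquad p=X_1w^2+\widetilde O(R^{-1}).$$
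Also $\Psi(Y)=\delta^2X_1+\widetilde O(\eta+\nu/R)$. By Lemma 3.3 and (4.3), the conditions (3.2) reduce to $\phi^{0\prime}(0)=o(1)$ and
$$\int_0^\infty\big[h(3w^2\phi^0+X_1w^3)+\sigma(X_1w^2+2w\phi^0)\big]+\tfrac12J_*d_*s_j^2X_1=o(1+T).\tag{4.6}$$

Pass to the limit, in which $\phi^0$ extends to an even function. If $\lim\lambda\ne3$, then $\phi^0=X_1\Phi$ with $X_1\ne0$. In this case (4.6) says that $f^0=o(1+T)$, contradicting (4.5).

If $\lim\lambda=3$, testing with $w^2$ gives $X_1=0$, so $\phi^0$ is a nonzero multiple of $w^2$. Then (4.6) gives $3h\int w^4+2\sigma\int w^3=o(1+T)$. This is impossible, because $\operatorname{Re}\sigma\gtrsim T$. ∎

### 4.3 The Small Eigenvalues

**Principal Result 4.3.** *Let $\tau\lesssim\tau_H$. Mode $K$ has exactly one eigenvalue of size $O(\varepsilon^2/D)$, and so does each mode $0<j<K$ for which $q_j$ stays away from zero. These eigenvalues are real, and*
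$$\lambda_j=-\frac{3\mu\varepsilon^2}{4D}\Big[\frac{s_j^2\,(1-d)}{1-ds_j^2}+o(1)\Big],\qquad \lambda_K=-\frac{3\mu\varepsilon^2}{4D}\,[1+o(1)].\tag{4.7}$$
*If $d\ge1+M^{-1}$, every mode $0<j<K$ has a real positive eigenvalue, whatever the value of $q_j$.*

*Proof.* For $|\lambda|\lesssim\varrho$ we have $z\to0$, so $\lambda$ is admissible and $f_j=q_j+o(1)$. By (3.8) and $q_j-d_*c_j^2=1-d_*$,
$$\frac{f_jg_j-n_j}\varrho=\frac{2q_j}3\,\frac\lambda\varrho+s_j^2(1-d)+o(1),\qquad \frac{g_K}\varrho=\frac23\,\frac\lambda\varrho+1+o(1).$$
Rouché's theorem gives (4.7). The roots are real by conjugation symmetry.

If $d\ge1+M^{-1}$, then $f_jg_j-n_j<0$ at $\lambda=0$. Fix $\lambda_*\in(2,3)$ with $3\lambda_*/(3-\lambda_*)>M$, and take $c_0=3-\lambda_*$. Since $G=H/(3-\lambda)>0$ on $[0,3)$, formulas (4.4) and (3.8) give $f_jg_j-n_j>0$ at $\lambda_*$. So there is a root in $(0,\lambda_*)$. ∎

Thus $K-1$ small eigenvalues change sign at $D\sim D_S$. The denominator in (4.7) first vanishes at $D=2D_S/(1+\cos\frac\pi K)$, which is the competition threshold of [6].

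## 5 Hopf Bifurcation of $K$-Hot-Spot Solutions

**Principal Result 5.1.** *Let $\tau\lesssim\tau_H$, $T\to\infty$, $j<K$ and $q_j\gtrsim1$, and put $\omega_j=\omega\sqrt{q_j}$. Any admissible eigenvalue of mode $j$ with $\lambda=i\omega_j(1+o(1))$ satisfies*
$$2T\operatorname{Re}\lambda=\chi\Big(\frac{rI_j(r)}\Theta-1\Big)-(1-\chi)\,d\,s_j^2+o(1).\tag{5.1}$$
*If $\tau\asymp\tau_H$, there is exactly one such eigenvalue.*

*Proof.* For these $\lambda$ we have $|\lambda|\asymp\omega\gtrsim\omega_H\gtrsim\varepsilon^{2/3}$ and $B\lesssim\omega$. By Principal Result 3.4, $|g_j|\asymp\omega$ and $n_j/g_j=\widetilde O(\varepsilon)=o(\omega)$.

Divide (3.7) by $G=1+(1-\chi)\lambda+O(\lambda^2)$, and put $z_j=(ir\sqrt{q_j})^{1/2}$. Then
$$\frac{f_j-n_j/g_j}G=T(\lambda-i\omega_j)(\lambda+i\omega_j)+i\omega_j\big[1-(1-\chi)q_j\big]-d_*\big[Q_j(z_j)-Q_j(0)\big]+o(\omega).$$
A root therefore satisfies
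$$2T(\lambda-i\omega_j)=\frac{d_*[Q_j(z_j)-Q_j(0)]}{i\omega_j}-1+(1-\chi)q_j+o(1).$$
If $\tau\asymp\tau_H$, the disc $|\lambda-i\omega_j|\le C/T$ is admissible. For large $C$, Rouché's theorem gives exactly one root in it.

It remains to take real parts. If $d\to0$, then $q_j\to1$. If $d\gtrsim1$, then $r\to0$. In either case $I_j(r\sqrt{q_j})/\sqrt{q_j}=I_j(r)(1+o(1))$. Now (4.1) gives (5.1). ∎

For $j=0$, $l=1$ and $D\gg\varepsilon^{-3/2}$, formula (5.1) reproduces the growth rate obtained formally in [6, Principal Result 4.3].

### 5.1 Larger Values of $\tau$

**Lemma 5.2.** *Let $\tau\ge2\tau_0$, and suppose that $D\ge\varepsilon^{-3/2}$ or $\tau\le\varepsilon^{-5/2}$. Then mode $0$ has an eigenvalue with positive real part.*

*Proof.* Put $\sigma_*=\eta/\nu^2$. We use only $\lambda$ with $\operatorname{Re}\lambda\ge0$ and $|\sigma|\lesssim\min(\sqrt T,\sigma_*)$. These are admissible. Indeed, $|\sigma|\lesssim\varepsilon^{-3/4}$ if $\tau\le\varepsilon^{-5/2}$. If $D\ge\varepsilon^{-3/2}$, then $\nu\asymp\varepsilon^2$, $\eta\le\varepsilon^{5/2}$ and $|\sigma|\lesssim\varepsilon^{-3/2}$.

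For $|\sigma|=x\sigma_*$ we have $B\asymp\min(\sqrt x,x/d_*)$. So we can fix $x_1$ such that $3\le d_*Q_+(z)\lesssim1$ at the real value $\sigma=x_1\sigma_*$.

Suppose first that $T\ge C_2\sigma_*^2$, with $C_2$ large. The corresponding $\lambda>0$ satisfies $T\lambda^2\le1$ and $\lambda\to0$. By (3.7), $f_0\le-1+o(1)$ there, whereas $f_0=1+o(1)$ at $\lambda=0$. Hence $f_0$ has a positive root.

Now let $T\le C_2\sigma_*^2$, and consider the half-disc $\{\operatorname{Re}\lambda>0,\ |\lambda|<C_1\omega\}$. On its arc, $|f_0|\ge\frac12C_1^2-O(\sqrt{C_1})>0$ for large $C_1$. On its diameter it suffices to take $\lambda=i\xi$ with $\xi\ge0$, where
$$f_0/G=1-T\xi^2+i\chi\xi-d_*Q_+(z)+o(\xi+B)+\widetilde O(\varepsilon),\qquad d_*\operatorname{Im}Q_+(z)\asymp B .$$
At a zero, the imaginary part would give $B\to0$. The real part would then give $\xi/\omega\to1$. Returning to the imaginary part, we would have
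$$d_*I_0(r)\,(1+o(1))=\chi\omega\,(1+o(1))+\widetilde O(\varepsilon).$$
But $\tau\ge2\tau_0$, (4.1) and (4.2) imply both $d_*I_0(r)\ge(1+c)\chi\omega$, for some fixed $c>0$, and $d_*I_0(r)\gtrsim\varepsilon^{2/3}$. This is a contradiction.

So $f_0$ has no zero on the boundary. By the argument principle, the number of zeros in the half-disc is constant as $\tau$ increases from $2\tau_0$. At $\tau=2\tau_0$ this number is positive, by Principal Result 5.1. ∎

### 5.2 Proof of Principal Result 1.1

*Part (a).* Suppose that $\lambda$ is an eigenvalue of mode $j$ with $\operatorname{Re}\lambda\ge0$. The hypotheses give $q_j\gtrsim1$ for $j<K$. By Lemmas 3.1 and 4.2, $\lambda$ is bounded and $|\lambda-3|>1$.

If $j=K$, then (3.8) forces $|\lambda|\lesssim\varrho$. If $0<j\le K$ and $|\lambda|\lesssim\varrho$, then (4.7) gives $\lambda<0$, a contradiction.

In the remaining cases, either $j=0$ and $f_0=0$, or $|\lambda|/\varrho\to\infty$ and $f_j=n_j/g_j=o(1)$. By (4.4) and (4.5),
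$$|\lambda|+|T\lambda^2+q_j|=o(1+T|\lambda|^2).$$
Hence $\lambda\to0$, $T\to\infty$ and $\lambda=\pm i\omega_j(1+o(1))$. Since $\tau\le(1-M^{-1})\tau_j$, §4.1 gives $rI_j(r)\le(1-c)\Theta$ for some fixed $c>0$. Now (5.1) gives $\operatorname{Re}\lambda<0$, a contradiction.

*Part (b).* Use Principal Result 4.3 for $\tau\le2\tau_0$, and Lemma 5.2 for $\tau\ge2\tau_0$.

*Part (c).* By Lemma 5.2, we may assume that $\tau\le2\tau_0$. Choose $j$ with $\tau_j=\tau_H$. Either $d\to0$, or $d\gtrsim1$. In the second case $\Theta\to0$, so $j=0$. In both cases $ds_j^2\to0$ and $rI_j(r)\ge(1+c)\Theta$. Principal Result 5.1 then gives an eigenvalue with positive real part. ∎

## 6 Discussion

The two terms in $\Psi_1\approx\delta^2+\frac12\eta J_*$ explain why $\tau_H$ is not monotone. The first is the direct change in $P/A^2$ that accompanies a change in amplitude, and it is the term retained in [6]. The second comes from the layer where the tail of the hot-spot meets the background level, whose steady structure was studied formally in [9]. A change in amplitude displaces this layer, and this alters the flux of criminals into the hot-spot. The second effect dominates for $D\ll\varepsilon^{-1}$, and it produces the term $\varepsilon/l$ in $d_*$.

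Formula (5.1) also identifies the mode that oscillates first. For $D\gg\varepsilon^{-3/2}$ it is the synchronous mode $j=0$. For $D$ of order $\varepsilon^{-3/2}$, the parameter $\Theta$ takes any positive value, while $d\to0$. For $K\ge2$, the choice between $j=0$ and the asynchronous mode $j=K-1$ is then decided by the sign of
$$\operatorname{Im}(Q_+-Q_-)=-2\operatorname{Im}\frac z{\sinh2z},\qquad z=\sqrt{ir}.$$
This sign changes infinitely often as $r$ increases. Hence the two modes alternate as $\varepsilon^{3/2}D$ decreases, and asynchronous oscillations arise without the police component of [2, 10].

Several questions remain open. We require $D\ge D_0$, so the nucleation threshold of [9] is not covered. For $D<\varepsilon^{-3/2}$ we make no claim when $\tau>\varepsilon^{-5/2}$. Finally, our results concern the spectrum of the linearization, and they do not determine whether the Hopf bifurcation is subcritical or supercritical.
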